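\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\ds}{\mathsf{D_{sg}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rad}{\operatorname{rad}}
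\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\pd}{\mathsf{pd}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\title[Factorizations of singular equivalences]{Factorizations of singular equivalences via a Whitehead torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which singular equivalences of Morita type with level between finite dimensional algebras are composites of derived equivalences, Xiao-Wu Chen's idempotent reductions and their inverses.
To each such equivalence we attach a class in a quotient of a Grothendieck group, its torsion.
A factorization exists if and only if the torsion vanishes, and then three idempotent reductions are enough.
The obstruction does occur: an algebra of dimension eight is singularly equivalent to $k[y]/(y^2)\times k[x]/(x^3)$, although no chain of derived equivalences and idempotent reductions joins it to any Iwanaga-Gorenstein algebra.
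Moreover, one singular equivalence class can split into a one-parameter family of classes under such chains.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a finite dimensional algebra over an algebraically closed field $k$.
Its \textit{singularity category}, due to Buchweitz \cite{Buc} and Orlov \cite{Orl}, is the Verdier quotient
$$\ds(A):=\Db(A)/\per A$$
of the bounded derived category by the perfect complexes.
A triangle equivalence $\ds(A)\simeq\ds(B)$ is called a \textit{singular equivalence}.

Such equivalences have two basic sources.
One is derived equivalence.
The other compares an algebra $\Lambda$ with a corner $e\Lambda e$.
Let us call $e\in\Lambda$ a \textit{Chen idempotent} if
$$\pd_{e\Lambda e}(\Lambda e)<\infty\quad\text{and}\quad \pd_\Lambda(S)<\infty\ \text{ for all simple $\Lambda/\Lambda e\Lambda$-modules $S$}.$$
Chen \cite{Che} proved that multiplication by such an idempotent gives an equivalence $\ds(\Lambda)\xto{\sim}\ds(e\Lambda e)$, which we call a \textit{Chen reduction}.
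Ogawa \cite{Oga} extended this theorem to functor categories and used it to obtain singular equivalences from Auslander-Buchweitz approximations.
Further versions and applications are found in \cite{PSS, Dal, Qin, JYZ, HQW}.

These works give conditions under which a particular functor is a singular equivalence.
Here we take up the converse question: \textit{do derived equivalences and Chen reductions generate all singular equivalences?}
As in Rickard's theory \cite{Ric}, we ask this for equivalences given by bimodules.

\begin{definition}\label{def:standard}
Let $N$ be a complex of $A$-$B$-bimodules which is perfect on each side.
We call $N$ a \textit{standard singular equivalence from $A$ to $B$} if there is a complex $M$ of $B$-$A$-bimodules, perfect on each side, such that
$$N\otimes_BM\cong A\ \text{ in }\ds(A^{\op}\otimes_k A),\qquad M\otimes_AN\cong B\ \text{ in }\ds(B^{\op}\otimes_k B).$$
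We identify two such complexes $N$ when they are isomorphic in $\ds(A^{\op}\otimes_kB)$.
We call $N$ \textit{simple} if it is a composite of two-sided tilting complexes, Chen reductions and inverses of Chen reductions.
\end{definition}

Standard singular equivalences form a groupoid under the derived tensor product.
Passing to high bimodule syzygies shows that, up to shift, they are the singular equivalences of Morita type with level introduced by Wang \cite{Wan}.
In particular they include the stable and singular equivalences of Morita type \cite{ZZ}.

Our answer involves the following group.
Let $\cF_0(A,B)$ be the triangulated subcategory of $\Db(A^{\op}\otimes_kB)$ generated by the bimodules $Y\otimes_kP$, where $Y$ is an arbitrary left $A$-module and $P$ is a projective right $B$-module.
Let $\cF(A,B)$ be its closure under direct summands.
We put
$$\Wh(A,B):=\operatorname{Coker}\bigl(K_0(\cF_0(A,B))\to K_0(\cF(A,B))\bigr),\qquad \Wh(B):=\Wh(B,B).$$
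For a standard singular equivalence $N$ from $A$ to $B$, we shall see that the cone below lies in $\cF(B,B)$.
Its class
$$\tau(N):=\bigl[\cone\bigl(B\to\RHom_{A^{\op}}(N,N)\bigr)\bigr]\in\Wh(B)$$
is the \textit{torsion} of $N$.

A \textit{triangular extension} of $A$ is an algebra
$\left(\begin{smallmatrix}A&0\\G&\Gamma\end{smallmatrix}\right)$
in which $\Gamma$ has finite global dimension and $G$ is any $\Gamma$-$A$-bimodule.
Our main theorem says that the torsion is the only obstruction, and it gives a normal form.

\begin{mainthm}[Theorem \ref{thm:main}]\label{mainthm:A}
For a standard singular equivalence $N$ from $A$ to $B$, the following are equivalent:
\begin{itemize}
\item[\textnormal{(i)}] $\tau(N)=0$;
\item[\textnormal{(ii)}] $N$ is simple;
\item[\textnormal{(iii)}] There are triangular extensions $A^+$ of $A$ and $B^+$ of $B$, a tilting $A^+$-module $T$, and a Chen idempotent of $\End(T)$ with corner $B^+$, such that a shift of $N$ is the composite
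$$\ds(A)\xto{\sim}\ds(A^+)\xto{\sim}\ds(\End(T))\xto{\sim}\ds(B^+)\xleftarrow{\sim}\ds(B).$$
\end{itemize}
In this case $N$ has a factorization involving at most three Chen reductions.
\end{mainthm}

Thus the torsion is a complete invariant for algebras equipped with a standard singular equivalence to a fixed algebra.

\begin{maincor}[Corollary \ref{cor:complete}]
Let $N$ and $N'$ be standard singular equivalences from $A$ and $A'$, respectively, to $B$.
The induced equivalence from $A$ to $A'$ is simple if and only if $\tau(N)=\tau(N')$.
\end{maincor}

The torsion vanishes between Iwanaga-Gorenstein algebras (Proposition \ref{prop:Gorenstein}).
In general, however, every element of every group $\Wh(B_1,B_2)$ occurs as a torsion.

\begin{mainthm}[Theorem \ref{thm:realization}]\label{mainthm:C}
Let $B=B_1\times B_2$, and let $w$ be an element of the direct summand $\Wh(B_1,B_2)$ of $\Wh(B)$.
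Then there are an algebra $A$ and a standard singular equivalence $N$ from $A$ to $B$ with $\tau(N)=w$.
\end{mainthm}

These groups are already nonzero for truncated polynomial rings, so the question above has a negative answer.

\begin{example}[Examples \ref{ex:eight} and \ref{ex:family}]
\begin{itemize}
\item[(a)] Let $A$ be given by an arrow $\alpha\colon1\to2$, a loop $y$ at $1$ and a loop $x$ at $2$, with relations
$$y^2=0,\qquad x^3=0,\qquad y\alpha=\alpha x^2.$$
There is a standard singular equivalence from $A$ to $k[y]/(y^2)\times k[x]/(x^3)$, but there is no simple one from $A$ to any Iwanaga-Gorenstein algebra.
\item[(b)] There are algebras $A_\lambda$ $(\lambda\in k^\times)$ of dimension $22$, any two of which are joined by a standard singular equivalence, such that a simple one from $A_\lambda$ to $A_\mu$ exists only if $\mu=\lambda^{\pm1}$.
\end{itemize}
\end{example}

The terminology comes from Whitehead's simple homotopy theory.
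Classes of bimodules modulo external products also appear in Efimov's Wall finiteness obstruction for dg categories \cite{Efi}, and like that work we rely on Thomason's theorem on dense subcategories \cite{Tho}.
Our other tools are Auslander's algebras of finite global dimension \cite{Aus}, Ladkani's tilting complexes for triangular matrix algebras \cite{Lad}, and silting reduction \cite{IY}.
We make no claim about triangle equivalences which are not induced by bimodules, and we do not determine the full set of torsions in $\Wh(B)$ for a given $B$.

\subsection*{Notation and convention}
Algebras and modules are finite dimensional over $k$, modules are right modules unless stated otherwise, and $D=\Hom_k(-,k)$.
Tensor products of complexes are derived.
Triangulated subcategories are strictly full.
A complex $N$ of $A$-$B$-bimodules acts by $-\otimes_AN$, so $N\otimes_BN'$ means $N$ followed by $N'$.
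An object $T$ is \textit{presilting} if $\Hom(T,T[i])=0$ for $i>0$, and \textit{silting} if moreover $\thick T$ is the whole category.
A \textit{tilting module} over $\Lambda$ is a module which is silting in $\per\Lambda$; its projective dimension is finite but may exceed one.

\section{The torsion of a singular equivalence}
In this section we construct the torsion and show that it vanishes on simple equivalences.
Inside $\Db(A^{\op}\otimes_kB)$, let $\cR(A,B)$ consist of the complexes which are perfect over $B$, let $\cB(A,B)$ consist of those which are perfect on both sides, and put $\cP(A,B):=\per(A^{\op}\otimes_kB)$.
We omit the algebras when they are clear.
The indecomposable projective bimodules have the form $Ae\otimes_kfB$, so
$$\cP\subseteq\cF_0\subseteq\cF\subseteq\cR\qquad\text{and}\qquad\cP\subseteq\cB\subseteq\cR.$$

Both $\cR$ and $\cB$ are closed under tensor products, and tensoring with $\cB$ preserves $\cP$.
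For $U\in\cR(A',A)$ and $V\in\cR(B,B')$ we have
$$U\otimes_A(Y\otimes_kP)\otimes_BV\cong(U\otimes_AY)\otimes_k(P\otimes_BV),$$
where $U\otimes_AY$ is bounded and $P\otimes_BV$ is perfect.
Hence tensoring with $\cR$ on either side preserves $\cF_0$ and $\cF$, and we obtain homomorphisms
$$\Wh(A,B)\to\Wh(A',B'),\qquad w\mapsto U\cdot w\cdot V.$$
They are additive on triangles in $U$ and in $V$, and they vanish if $U$ or $V$ lies in $\cF_0$.

Thomason's theorem \cite[Thm. 2.1]{Tho} concerns a triangulated subcategory $\mathcal U$ of an essentially small triangulated category $\mathcal T$ such that every object of $\mathcal T$ is a summand of an object of $\mathcal U$.
It says that an object lies in $\mathcal U$ if and only if its class lies in the image of $K_0(\mathcal U)$.
Therefore, for $Z\in\cF$,
\[
Z\in\cF_0\quad\Longleftrightarrow\quad[Z]=0\ \text{ in }\Wh.\tag{T}\label{eq:Thomason}
\]

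\begin{lemma}\label{lem:factor}
Let $M\in\cB(A,B)$.
\begin{itemize}
\item[\textnormal{(a)}] Every morphism $Z\to M$ with $Z\in\cF$ factors through an object of $\cP$. In particular $\cF\cap\cB=\cP$.
\item[\textnormal{(b)}] If $L\in\cR$ is isomorphic to $M$ in $\cR/\cF$, then there are morphisms $L\to M'\leftarrow M$ whose cones lie in $\cF$ and $\cP$, respectively. If also $L\in\cB$, then $L\cong M$ in $\ds(A^{\op}\otimes_kB)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider the class of objects $Z$ which have this factorization property for all $M\in\cB$.
It is closed under shifts and summands.
It contains $Y\otimes_kB$: by adjunction, any morphism $Y\otimes_kB\to M$ factors through the multiplication $M\otimes_kB\to M$, and $M\otimes_kB\in\cP$ because $M$ is perfect over $A^{\op}$.

It remains to treat a triangle $Z'\to Z\to Z''\to Z'[1]$ with $Z',Z''$ in the class.
Let $f\colon Z\to M$.
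Its restriction to $Z'$ factors through some $Q\to M$ with $Q\in\cP$; put $M_1:=\cone(Q\to M)\in\cB$.
The composite $Z\to M_1$ factors through $Z''$, hence through some $Q'\to M_1$ with $Q'\in\cP$; put $M_2:=\cone(Q'\to M_1)$.
Now $Z\to M_2$ is zero.
Thus $f$ factors through the cocone of $M\to M_2$, which is an extension of $Q'$ by $Q$.

(b) Represent the isomorphism by morphisms $L\to M''\leftarrow M$ with cones in $\cF$.
By (a), the morphism from the cocone of $M\to M''$ to $M$ factors through some $Q\to M$ with $Q\in\cP$.
Put $M':=\cone(Q\to M)$.
Then $M\to M'$ factors through $M''$.
The resulting morphism $L\to M''\to M'$ is invertible in $\cR/\cF$, so its cone lies in $\cF$.
If $L\in\cB$, this cone lies in $\cF\cap\cB=\cP$.
\end{proof}

For $N\in\cB(A,B)$ we put $N^\vee:=\RHom_{A^{\op}}(N,A)\in\cR(B,A)$, and we write
$$u_N\colon B\to\RHom_{A^{\op}}(N,N)\cong N^\vee\otimes_AN$$
for the canonical morphism of bimodules.
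The complex $N^\vee$ need not be perfect over $B^{\op}$, and this is where the torsion comes from.
Since $(Ae\otimes_kfB)^\vee\cong D(fB)\otimes_keA$, we have $Q^\vee\in\cF_0$ for every $Q\in\cP$.

\begin{lemma}\label{lem:unit}
Let $N$ be a standard singular equivalence from $A$ to $B$ with inverse $M$.
Then $\cone(u_N)\in\cF(B,B)$, and $N^\vee\cong M$ in $\cR/\cF$.
\end{lemma}
\begin{proof}
The functor $-\otimes_BN^\vee\colon\cR(B,B)\to\cR(B,A)$ is left adjoint to $-\otimes_AN$, and the unit at the object $B$ is $u_N$.
Both functors preserve $\cF$, so the adjunction descends to the quotients by $\cF$.
There $-\otimes_AN$ is an equivalence with quasi-inverse $-\otimes_BM$.
Hence the unit is invertible in the quotient, and the left adjoint is isomorphic to $-\otimes_BM$.
Evaluate both statements at $B$.
\end{proof}

So $\tau(N)=[\cone(u_N)]\in\Wh(B)$ is defined.

\begin{proposition}\label{prop:composition}
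Let $N$ be a standard singular equivalence from $A$ to $B$.
\begin{itemize}
\item[\textnormal{(a)}] $\tau(N)$ depends only on the isomorphism class of $N$ in $\ds(A^{\op}\otimes_kB)$.
\item[\textnormal{(b)}] The map $\Wh(A)\to\Wh(B)$, $w\mapsto N^\vee\cdot w\cdot N$, is bijective.
\item[\textnormal{(c)}] If $S$ is a standard singular equivalence from $A'$ to $A$, then
$$\tau(S\otimes_AN)=\tau(N)+N^\vee\cdot\tau(S)\cdot N.$$
\end{itemize}
In particular, the equivalences with zero torsion are closed under composites and inverses.
\end{proposition}
\begin{proof}
(a) It is enough to consider a morphism $f\colon N\to N'$ with cone $Q\in\cP$.
It induces morphisms
$$\RHom_{A^{\op}}(N,N)\to\RHom_{A^{\op}}(N,N')\leftarrow\RHom_{A^{\op}}(N',N'),$$
whose cones $N^\vee\otimes_AQ$ and $Q^\vee\otimes_AN'[1]$ lie in $\cF_0$.
Their composites with $u_N$ and $u_{N'}$ agree, since both are adjoint to $f$.
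By the octahedral axiom, $\tau(N)$ and $\tau(N')$ both equal the class of the cone of this composite.

(b) Let $M$ be an inverse of $N$.
The complex $N\otimes_BM$ is joined to $A$ by morphisms with cones in $\cP$.
Dualizing, $M^\vee\otimes_BN^\vee\cong(N\otimes_BM)^\vee$ is joined to $A$ by morphisms with cones in $\cF_0$.
So both complexes act as the identity on $\Wh(A)$.
By symmetry, $w\mapsto M^\vee\cdot w\cdot M$ is a two-sided inverse of the given map.

(c) Apply the octahedral axiom to $u_{S\otimes N}=(N^\vee\otimes u_S\otimes N)\circ u_N$.

The last statement follows from (b), (c) and $\tau(A)=0$.
\end{proof}

We turn to the generators of Definition \ref{def:standard}.
Results close to the first half of the next statement appear in \cite{Dal, Qin}.

\begin{proposition}\label{prop:generators}
If $e\in\Lambda$ is a Chen idempotent, then $\Lambda e$ is a standard singular equivalence from $\Lambda$ to $e\Lambda e$.
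Every simple equivalence has zero torsion.
\end{proposition}
\begin{proof}
Let $Z$ be a bounded complex of $C$-$\Lambda$-bimodules, for any algebra $C$, such that $Ze$ is acyclic.
The composition factors of its cohomology have the form $Y\otimes_kS$ with $S$ a simple $\Lambda/\Lambda e\Lambda$-module.
As $S$ is perfect, $Z\in\cF_0$.

Put $M:=\RHom_{e\Lambda e}(\Lambda e,e\Lambda e)$.
It is perfect over $(e\Lambda e)^{\op}$, and $M\otimes_\Lambda\Lambda e\cong e\Lambda e$.
The observation above applies to the cones of the canonical morphisms
$$e\Lambda\to M\qquad\text{and}\qquad\Lambda e\otimes_{e\Lambda e}e\Lambda\to\Lambda.$$
Hence $M\in\cB$, and $\Lambda e\otimes_{e\Lambda e}M\cong\Lambda$ in $\cR/\cF$.
By Lemma \ref{lem:factor}(b), $M$ is an inverse of $\Lambda e$.

If $N$ is $\Lambda e$ or a two-sided tilting complex, then $u_N$ is an isomorphism and $\tau(N)=0$.
Now use Proposition \ref{prop:composition}.
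\end{proof}

We shall recognize Chen idempotents as follows.
By \cite{Ric, Kel}, a tilting complex $T$ over $\Lambda$ lifts to a two-sided tilting complex of $\End(T)$-$\Lambda$-bimodules.
Let $T_0$ be a summand of $T$, with idempotent $g\in\End(T)$.
The derived equivalence identifies multiplication by $g$ with the functor
$$\RHom_\Lambda(T_0,-)\colon\Db(\Lambda)\to\Db(\End(T_0)).$$
Thus \textit{$g$ is a Chen idempotent as soon as this functor preserves perfect complexes and annihilates only perfect complexes.}

Let $\Lambda=\left(\begin{smallmatrix}A&0\\G&\Gamma\end{smallmatrix}\right)$ be a triangular extension, and let $e$ be the unit of $A$.
We write $\iota:=-\otimes_Ae\Lambda$ for the inclusion of $A$-modules into $\Lambda$-modules.
It is fully faithful on derived categories and preserves projectives.
Put $P:=(1-e)\Lambda$, so that $\RHom_\Lambda(P,\iota X)=0$ for all $X$.
Since $\Gamma$ has finite global dimension, each $Z\in\Db(\Lambda)$ sits in a triangle
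\begin{equation}\label{eq:triangular}
Z(1-e)\otimes_\Gamma P\to Z\to\iota X\to
\end{equation}
whose first term lies in $\thick P$, with $X\in\Db(A)$.
The next proof uses a tilting complex of the kind constructed by Ladkani \cite{Lad}.

\begin{lemma}\label{lem:triangular}
The bimodule $e\Lambda$ is a simple equivalence from $A$ to $\Lambda$.
It has a factorization involving one Chen reduction.
\end{lemma}
\begin{proof}
Write $(-)^*:=\RHom_{\Gamma^{\op}}(-,\Gamma)$.
For $Z\in\per\Gamma$ we have
$$\RHom_\Lambda(\iota A,Z\otimes_\Gamma P)\cong Z\otimes_\Gamma G\cong\RHom_\Lambda(G^*\otimes_\Gamma P,Z\otimes_\Gamma P).$$
Let $T_0$ be the cocone of the resulting universal morphism $\iota A\to G^*\otimes_\Gamma P$.
Then $\RHom(T_0,P)=0$ and $\RHom(T_0,\iota X)\cong X$.
Moreover the morphism $T_0\to\iota A$ induces isomorphisms
\begin{equation}\label{eq:rankone}
\RHom(T_0,T_0)\xto{\sim}\RHom(T_0,\iota A)\xleftarrow{\sim}\RHom(\iota A,\iota A)=A.
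\end{equation}
Put $T_1:=(D\Gamma)^*\otimes_\Gamma P[-1]$, a tilting object of $\thick P$.
Since
$$\RHom(T_1,T_0)\cong\RHom_\Gamma((D\Gamma)^*,G^*)\cong\RHom_{\Gamma^{\op}}(G,D\Gamma)\cong DG$$
is concentrated in degree zero, $T_0\oplus T_1$ is a tilting complex.

The functor $\RHom(T_0,-)$ preserves perfect complexes by \eqref{eq:rankone}, and its kernel is $\thick P$ by \eqref{eq:triangular}.
Hence it is given by a complex $S$ which is a derived equivalence followed by a Chen reduction.
By \eqref{eq:rankone}, the bimodule $e\Lambda\otimes_\Lambda S\cong\Hom(T_0,\iota A)$ is free of rank one on each side, on a common generator, so it is invertible.
Therefore $e\Lambda$ is a Morita equivalence followed by the inverse of $S$.
\end{proof}

\section{A criterion for factorization}
This section is devoted to the main theorem.

\begin{theorem}\label{thm:main}
Conditions \textnormal{(i)--(iii)} of Theorem \ref{mainthm:A} are equivalent.
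If they hold, then $N$ has a factorization involving at most three Chen reductions.
\end{theorem}

\textit{Until the end of its proof, $N$ is a standard singular equivalence from $A$ to $B$ with $\tau(N)=0$.}
We fix an algebra $\Gamma$ of finite global dimension and an idempotent $e\in\Gamma$ with $e\Gamma e=B$.
By Auslander \cite{Aus}, one may take $\Gamma=\End_B(\bigoplus_{i=1}^{\ell}B/\rad^iB)$, where $\ell$ is the Loewy length of $B$.

We first extend $N^\vee$ from $B$ to $\Gamma$.
Then we use the extension to realize $B$ as the endomorphism algebra of a module over a triangular extension of $A$.
Finally we complete this module to a tilting module.

\subsection{Extending the dual bimodule}
This is the only step which uses the hypothesis on the torsion.
Recall that $\Gamma e\otimes_B-$ is left adjoint to left multiplication by $e$.

\begin{lemma}\label{lem:extend}
For each $H\in\cF_0(B,A)$, there is $\widetilde H\in\cR(\Gamma,A)$ with $e\widetilde H\cong H$.
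\end{lemma}
\begin{proof}
The object $H$ is an iterated extension of objects $Y\otimes_kfA$ with $Y\in\Db(B^{\op})$ and $f$ an idempotent of $A$.
By induction we may assume that $H$ is the cone of a morphism $h\colon Y\otimes_kfA\to e\widetilde H'$ with $\widetilde H'\in\cR(\Gamma,A)$.
By adjunction, $h$ corresponds to a morphism $\Gamma e\otimes_BY\to\widetilde H'f$ of complexes of left $\Gamma$-modules.
The target is bounded, so this morphism factors through the cohomological truncation $\widetilde Y$ of $\Gamma e\otimes_BY$ to degrees $\geq-r$ for $r\gg0$.
For such $r$ we also have $e\widetilde Y\cong Y$.
We obtain a morphism $\widetilde Y\otimes_kfA\to\widetilde H'$ in $\cR(\Gamma,A)$ which lifts $h$.
Take $\widetilde H$ to be its cone.
\end{proof}

\begin{proposition}\label{prop:G}
There are $G\in\Db(\Gamma^{\op}\otimes_kA)$ and an isomorphism $eG\cong N^\vee$ such that the morphism
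$$\partial\colon\Gamma e\to G\otimes_AN$$
adjoint to $u_N\colon B\to eG\otimes_AN$ has a cone which is perfect over $B$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:unit} and \ref{lem:factor}(b), there is a triangle
$$N^\vee\xto{\lambda}M\to H\to N^\vee[1]$$
in which $M\in\cB(B,A)$ is an inverse of $N$ and $H\in\cF(B,A)$.
Put
$$\eta:=(\lambda\otimes N)\circ u_N\colon B\to M\otimes_AN.$$
Its cone is an extension of $H\otimes_AN$ by $\cone(u_N)$, so it lies in $\cF\cap\cB=\cP$.
Thus $[H]\cdot N=-\tau(N)=0$, and hence $[H]=[H]\cdot N\cdot M=0$.
By \eqref{eq:Thomason} we have $H\in\cF_0$.

Choose $\widetilde H$ as in Lemma \ref{lem:extend}.
The morphism $M\to H\cong e\widetilde H$ is adjoint to a morphism which we complete to a triangle
$$G\to\Gamma e\otimes_BM\to\widetilde H\to G[1].$$
The middle term is bounded because $M$ is perfect over $B^{\op}$, so $G$ is bounded.
After multiplying by $e$, we can identify $eG\to M$ with $\lambda$.
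Then the composite
$$\Gamma e\xto{\partial}G\otimes_AN\to\Gamma e\otimes_BM\otimes_AN$$
is adjoint to $\eta$, so it equals $\Gamma e\otimes_B\eta$.
Its cone is perfect over $B$ because $\cone(\eta)\in\cP$.
The cone $\widetilde H\otimes_AN$ of the second morphism is also perfect over $B$.
Hence so is the cone of $\partial$.
\end{proof}

\subsection{A module with endomorphism algebra $B$}
Shifting $N$ and $G$ in opposite directions, we may assume that $H^i(G)=0$ for $i>0$.
Truncating a projective resolution, we represent $G$ by a complex of bimodules
$$G^{-m}\to\cdots\to G^{-1}\to G^0\qquad(m\geq1)$$
such that $G^{-i}$ is a projective bimodule for $i<m$.

Let $R$ be the path algebra of $0\to1\to\cdots\to m$ modulo the paths of length two.
The algebra $\Gamma':=\Gamma\otimes_kR$ has finite global dimension, and its modules are the complexes $W=(W^0\to\cdots\to W^m)$ of $\Gamma$-modules.
The differential makes $\bigoplus_iG^{-i}$ a $\Gamma'$-$A$-bimodule, and we form the triangular extension
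$$\Lambda:=\begin{pmatrix}A&0\\ \bigoplus_iG^{-i}&\Gamma'\end{pmatrix}.$$
A $\Lambda$-module is a pair $(X,W)$, with $X$ an $A$-module and $W$ as above, together with a chain map $W\to\Hom_A(G,X)$.
We have $\iota X=(X,0)$.

Let $P_i$ be the projective $\Lambda$-module which represents $(X,W)\mapsto W^i$.
It is a $\Gamma$-$\Lambda$-bimodule, and $\Lambda=\iota A\oplus P_0\oplus\cdots\oplus P_m$.
Its first component is $G^{-i}$.
Its second component is $\Gamma\xto{1}\Gamma$ in positions $i,i+1$ if $i<m$, and $\Gamma$ in position $m$ if $i=m$.
The differentials of $W$ yield a complex $P=(P_m\to\cdots\to P_0)$ in degrees $-m,\dots,0$ which contains $\iota G$.
The quotient $P/\iota G$ is a resolution of the bimodule
$$\Xi:=(0,\ \Gamma\text{ in position }0).$$
So we have a triangle
\[
\iota G\to P\to\Xi\xto{\delta}\iota G[1]\tag{$*$}\label{eq:Xi}
\]
in $\Db(\Gamma^{\op}\otimes_k\Lambda)$.
We put $J:=e\Xi$, which is a $B$-$\Lambda$-bimodule, and $p:=\RHom_\Lambda(J,-)$.

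\begin{proposition}\label{prop:J}
The $\Lambda$-module $J$ has finite projective dimension, and the following hold:
\begin{itemize}
\item[\textnormal{(a)}] The canonical morphism $B\to\RHom_\Lambda(J,J)$ is an isomorphism;
\item[\textnormal{(b)}] $p(\iota A)\cong N[-1]$ as complexes of $A$-$B$-bimodules;
\item[\textnormal{(c)}] $p$ sends $\per\Lambda$ to $\per B$;
\item[\textnormal{(d)}] If $Z\in\Db(\Lambda)$ and $pZ=0$, then $Z$ is perfect.
\end{itemize}
\end{proposition}
\begin{proof}
Multiplying \eqref{eq:Xi} by $e$ gives a triangle
$$\iota N^\vee\to eP\to J\xto{e\delta}\iota N^\vee[1].$$
Its first two terms are perfect over $\Lambda$, so $J$ is perfect.
We have $\RHom(\iota N^\vee,(0,W))=0$ and $\RHom(eP,\iota X)=0$.
Hence the triangle yields isomorphisms
\begin{equation}\label{eq:p}
p(0,W)\cong We,\qquad p(\iota X)\cong\RHom_A(N^\vee,X)[-1]\cong X\otimes_AN[-1],
\end{equation}
where $We$ is regarded as a complex of $B$-modules.
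They are compatible with any additional left action on $W$ or $X$.
This proves (a) and (b), and it shows that $p\Xi\cong\Gamma e$.

(c) Under \eqref{eq:p}, the morphism $p(\delta)$ becomes a morphism $\Gamma e\to G\otimes_AN$ of complexes of $\Gamma$-$B$-bimodules.
We claim that it is $\partial$.
By adjunction this can be checked after multiplying by $e$.
The second isomorphism in \eqref{eq:p} is given by precomposition with $e\delta$.
So the claim is that the two composites
\begin{align*}
B&\to\RHom(J,J)\xto{e\delta\circ-}\RHom(J,\iota N^\vee[1]),\\
B&\xto{u_N}\RHom(\iota N^\vee[1],\iota N^\vee[1])\xto{-\circ e\delta}\RHom(J,\iota N^\vee[1])
\end{align*}
agree.
They do, since both are adjoint to the bimodule morphism $e\delta$.

By Proposition \ref{prop:G} and \eqref{eq:Xi}, the complex $pP$ is therefore perfect over $B$.
For $i<m$, the module $P_i$ is an extension of $(0,\Gamma\xto{1}\Gamma)$ by $\iota G^{-i}$, and $G^{-i}$ is projective over $A$.
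Thus $pP_i$ is perfect by \eqref{eq:p}.
It follows that $pP_m$ is perfect too.
Together with (b), this proves (c).

(d) By \eqref{eq:triangular} there is a triangle $Z'\to Z\to\iota X\to Z'[1]$ with $Z'$ perfect.
By (c) and \eqref{eq:p}, the complex $X\otimes_AN$ is perfect.
As $N$ induces an equivalence of singularity categories, $X$ is perfect, and hence so is $Z$.
\end{proof}

\subsection{Completion to a tilting module}
We use two results on silting objects, valid for the perfect derived category $\mathcal T$ of any algebra.
\begin{itemize}
\item \cite[Thm. 3.7]{IY} If $V\in\mathcal T$ is presilting, then the quotient functor induces a bijection from the silting subcategories of $\mathcal T$ containing $V$ to the silting subcategories of $\mathcal T/\thick V$.
\item \cite[Prop. 2.20, Thm. 2.31]{AI} Every silting subcategory of $\mathcal T$ has an additive generator. If $V\oplus U$ is silting and $U\to V'$ is a left $\add V$-approximation, then $V\oplus\cone(U\to V')$ is silting.
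\end{itemize}

\begin{lemma}\label{lem:silting}
There is a silting object $J\oplus U$ of $\per\Lambda$ with $H^i(U)=0$ for $i>0$.
\end{lemma}
\begin{proof}
We have $\RHom(\iota A,J)=0$, and $\RHom(J,\iota A)$ is bounded.
So $V:=J\oplus\iota A[s]$ is presilting for $s\gg0$.

The functor $(X,W)\mapsto W$ identifies $(\per\Lambda)/\thick(\iota A)$ with $\per\Gamma'$.
It sends $J$ to $\overline J:=e\Gamma\otimes_kS_0$, where $S_0$ is the simple injective $R$-module.
Thus
$$(\per\Lambda)/\thick V\simeq(\per\Gamma')/\thick\overline J.$$
Since $\overline J$ is a summand of the tilting $\Gamma'$-module $\Gamma\otimes_kDR$, this category has a silting object.
Hence $V$, and in particular $J$, is a summand of a silting object $J\oplus U$ of $\per\Lambda$.

Suppose that the top nonzero cohomology of $U$ lies in positive degree.
As $J$ is a module, replacing $U$ by the cone of a left $\add J$-approximation lowers this degree.
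After finitely many replacements we are done.
\end{proof}

To remove the negative cohomology of $U$ we enlarge the algebra.
Let $C$ be an algebra and $C'$ its one-point extension by $DC$.
The projective $C$-modules remain projective over $C'$, and there is one new indecomposable projective $E$, with radical $DC$.
For $Z\in\Db(C)$ we have
$$\End(E)=k,\qquad\RHom(E,Z)=0,\qquad\Hom(Z,E[i])\cong DH^{-i}(Z).$$

\begin{lemma}\label{lem:onepoint}
Let $K\oplus U$ be a silting object of $\per C$, where $K$ is a module and $U$ has cohomology in degrees $[-n,0]$ with $n\geq1$.
Then there is a silting object $K\oplus E\oplus U'$ of $\per C'$ such that $U'$ has cohomology in degrees $[-n+1,0]$.
\end{lemma}
\begin{proof}
Complete the universal morphism $v$ below to a triangle
$$U'\to U\xto{v}V:=\bigoplus_{i=1}^nD\Hom(U,E[i])\otimes_kE[i]\to U'[1].$$
Since $DC$ is an injective cogenerator, $H^{-n}(v)$ is injective.
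The long exact sequence then gives the assertion on cohomology.

Put $T':=K\oplus E\oplus U'$.
Clearly $\thick T'=\per C'$.
For $j>0$, the map $\Hom(v,E[j])$ is bijective, so $\Hom(U',E[j])=0$.
Since $K$ is a module, we get $\Hom(T',E[j])=0$ for $j>0$.

Now $T'$ is an extension of $K\oplus U$ by a sum of objects $E[i]$ with $i\geq0$.
Using this description in the first variable, together with $\RHom(E,K\oplus U)=0$, gives $\Hom(T',(K\oplus U)[j])=0$ for $j>0$.
Using it in the second variable then gives $\Hom(T',T'[j])=0$ for $j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:triangular} gives (iii) $\Rightarrow$ (ii), together with the bound on the number of Chen reductions.
Proposition \ref{prop:generators} gives (ii) $\Rightarrow$ (i).

(i) $\Rightarrow$ (iii):
Start from the silting object of Lemma \ref{lem:silting} and apply Lemma \ref{lem:onepoint} repeatedly, each time adding the new projective to the module $K$.
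We obtain an iterated one-point extension $A^+$ of $\Lambda$ and a tilting $A^+$-module
$$T=J\oplus E\oplus U^+,$$
where $E$ now denotes the sum of all the new projectives.
One-point extensions preserve finiteness of the global dimension, so $A^+$ is a triangular extension of $A$.

Put $B^+:=\End(J\oplus E)$.
We have $\End(J)=B$ and $\Hom(E,J)=0$, and the quiver of $\End(E)$ has no oriented cycles.
Thus $B^+$ is a triangular extension of $B$.
Write $\iota_B$ for the inclusion of $B$-modules into $B^+$-modules, and put
$$p^+:=\RHom_{A^+}(J\oplus E,-)\colon\Db(A^+)\to\Db(B^+).$$

An object $Z$ of $\Db(A^+)$ lies in $\Db(\Lambda)$ if and only if $\RHom(E,Z)=0$.
For such $Z$ we have $p^+Z\cong\iota_B(pZ)$, compatibly with any left action on $Z$.
Moreover $p^+E$ is projective.
By Proposition \ref{prop:J}(c) and (d), the functor $p^+$ preserves perfect complexes and annihilates only perfect complexes.
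Therefore the summand $J\oplus E$ defines a Chen idempotent of $\End(T)$ with corner $B^+$.

Finally, the composite from $A$ to $B^+$ in (iii) is given by the complex of bimodules $p^+(\iota A)$.
By Proposition \ref{prop:J}(b), this is $\iota_B(N[-1])$, as required.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $N$ and $N'$ be standard singular equivalences from $A$ and $A'$, respectively, to $B$.
Let $S$ be the equivalence from $A$ to $A'$ with $S\otimes_{A'}N'=N$.
Then $S$ is simple if and only if $\tau(N)=\tau(N')$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:composition}(b) and (c), we have $\tau(N)=\tau(N')$ if and only if $\tau(S)=0$.
Apply Theorem \ref{thm:main}.
\end{proof}

\section{Further Results and Examples}
We begin with a case in which the torsion vanishes.
We then construct equivalences with prescribed torsion.

\begin{proposition}\label{prop:Gorenstein}
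Let $N$ be a standard singular equivalence from $A$ to $B$.
If $N^\vee$ is perfect over $B^{\op}$, then $N^\vee$ is an inverse of $N$ and $\tau(N)=0$.
This holds whenever $A$ and $B$ are Iwanaga-Gorenstein.
\end{proposition}
\begin{proof}
If $N^\vee\in\cB$, then Lemmas \ref{lem:unit} and \ref{lem:factor} show that it is an inverse of $N$ and that $\cone(u_N)\in\cF\cap\cB=\cP$.
For the last statement, write $N^\vee\cong D(DA\otimes_AN)$.
As $DA$ is perfect over $A$, the complex $DA\otimes_AN$ is perfect over $B$.
As $DB$ is perfect over $B^{\op}$, its dual is perfect over $B^{\op}$.
\end{proof}

If $B=B_1\times B_2$, then $\Wh(B)=\bigoplus_{i,j}\Wh(B_i,B_j)$.
The following is a precise form of Theorem \ref{mainthm:C}.

\begin{theorem}\label{thm:realization}
Let $B=B_1\times B_2$.
\begin{itemize}
\item[\textnormal{(a)}] Every element of $\Wh(B_1,B_2)$ is the class of a bimodule $X\in\cF(B_1,B_2)$ which is projective over $B_2$.
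\item[\textnormal{(b)}] For such a bimodule, let $A:=\left(\begin{smallmatrix}B_2&0\\X&B_1\end{smallmatrix}\right)=B\oplus X$.
Then $N:={}_AA_B$ is a standard singular equivalence from $A$ to $B$, and $\tau(N)=[X]$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $Z\in\cF(B_1,B_2)$.
For even $r\gg0$, truncating a projective bimodule resolution gives a triangle $Q\to Z\to X[r]\to Q[1]$ with $Q\in\cP$ and $X$ a bimodule.
Since $Z$ is perfect over $B_2$, the bimodule $X$ is projective over $B_2$.
It lies in $\cF$, and $[X]=[Z]$ in $\Wh(B_1,B_2)$.

(b) Put $M:=A/X$, regarded as a $B$-$A$-bimodule.
Projective $B_2$-modules are projective over $A$, so $X$ is a projective right $A$-module.
Hence $M$ and $N$ both lie in $\cB$.
Clearly $M\otimes_AN\cong B$.

For the same reason, restriction along $A\to B_1$ on the left and $A\to B_2$ on the right sends $\cF(B_1,B_2)$ into $\cF(A,A)$.
In particular $X\in\cF(A,A)$.
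The $A$-bimodule $N\otimes_BM$ is the space $A$, with the right action given through $A\to B\subseteq A$.
Both it and the regular bimodule $A$ surject onto $A/X$ with kernel $X$.
So they are isomorphic in $\cR/\cF$.
By Lemma \ref{lem:factor}(b), $M$ is an inverse of $N$.

Finally, $u_N$ is the inclusion $B\to A$, whose cokernel is $X$.
\end{proof}

Torsion can be detected by traces.
Let $B$ be commutative.
Represent $Z\in\cR(B,B)$ by a bounded complex of bimodules which are projective on the right, and define
$$\tr_Z\colon\rad B\to\rad B,\qquad b\mapsto\sum_i(-1)^i\tr_B(b\cdot-\colon Z^i\to Z^i).$$
This is the trace of an endomorphism of a perfect complex, so it depends only on the isomorphism class of $Z$.
It is additive on triangles, since every triangle in $\cR$ comes from a short exact sequence of such complexes.
We also have $\tr_{Z\otimes Z'}=\tr_{Z'}\circ\tr_Z$.
Since $\rad B$ acts nilpotently on any left module $Y$, the trace vanishes for $Z=Y\otimes_kP$.
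Hence $\tr_w$ is well defined for $w\in\Wh(B)$.

\begin{example}\label{ex:eight}
Let $B_1=k[y]/(y^2)$, $B_2=k[x]/(x^3)$ and $B=B_1\times B_2$.
For $c\in k$, let $X_c$ be the right module $B_2$, with $y$ acting on the left as $cx^2$.
Thus $X_0=k\otimes_kB_2\in\cF_0(B_1,B_2)$.

\textit{We claim that $X_c\in\cF(B_1,B_2)$ for all $c$.}
Rescaling $y$, we may take $c=1$.
For $t\in B_2$, let $V(t)$ be the free $B_2$-module on $v_1,v_2$, with
$$yv_1=v_1x^2,\qquad yv_2=v_1t-v_2x^2.$$
It fits into an exact sequence of bimodules
$$0\to X_1\to V(t)\to X_{-1}\to0.$$
If $\xi\colon X_{-1}\to X_1[1]$ is the class of this sequence for $t=1$, then the class for $t=x$ is $x\xi$.

The bimodule $V(1)$ is generated by $v_2$ and has dimension six, so it is free.
In $V(x)$, put $v:=v_1-v_2x$.
Then $v,v_2$ is a $B_2$-basis with $yv=0$ and $yv_2=vx$, so $V(x)$ is an extension of $X_0$ by $X_0$.
Hence both $\xi$ and $x\xi$ become invertible in $\cR/\cF$.
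So the nilpotent endomorphism $x$ of $X_1$ becomes invertible there, and $X_1$ vanishes in $\cR/\cF$.
This proves the claim.

Apply Theorem \ref{thm:realization} to $X=X_1$.
We obtain the eight-dimensional algebra $A$ of the introduction, with a standard singular equivalence $N$ from $A$ to $B$.
Since
$$\tr_{\tau(N)}(y)=x^2\neq0,$$
the equivalence $N$ is not simple.

Suppose that $S$ is a simple equivalence from $A$ to an Iwanaga-Gorenstein algebra $A'$.
Write $N=S\otimes_{A'}N'$.
Since $B$ is selfinjective, Proposition \ref{prop:Gorenstein} gives $\tau(N')=0$.
Then $\tau(N)=0$ by Proposition \ref{prop:composition}, a contradiction.
Hence no chain of derived equivalences and Chen reductions joins $A$ to an Iwanaga-Gorenstein algebra.
In particular, none joins $A$ to $B$.
\end{example}

\begin{example}\label{ex:family}
Let $B=B_1\times B_2$, where now
$$B_1=k[y_1]/(y_1^2)\times k[y_2]/(y_2^2),\qquad B_2=k[x_1]/(x_1^3)\times k[x_2]/(x_2^3).$$
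For $\lambda\in k^\times$, put $(c^\lambda_{ij})=\left(\begin{smallmatrix}1&1\\1&\lambda\end{smallmatrix}\right)$.
Let $X$ be the $B_1$-$B_2$-bimodule whose $(i,j)$-component is the bimodule $X_{c^\lambda_{ij}}$ of Example \ref{ex:eight}.
Theorem \ref{thm:realization} gives an algebra $A_\lambda$ of dimension $22$ and a standard singular equivalence $N_\lambda$ from $A_\lambda$ to $B$.
The map $t_\lambda:=\tr_{\tau(N_\lambda)}$ satisfies
$$t_\lambda(y_i)=c^\lambda_{i1}x_1^2+c^\lambda_{i2}x_2^2.$$

Suppose that $S$ is a simple equivalence from $A_\lambda$ to $A_\mu$.
Write $N_\lambda=S\otimes N_\mu\otimes V$, where $V$ is a standard singular equivalence from $B$ to itself.
By Propositions \ref{prop:composition} and \ref{prop:Gorenstein}, we have $\tau(N_\lambda)=V^\vee\cdot\tau(N_\mu)\cdot V$, and $V^\vee$ is an inverse of $V$.
Thus $\tr_V$ is bijective and
\begin{equation}\label{eq:conjugate}
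t_\lambda\circ\tr_V=\tr_V\circ t_\mu.
\end{equation}

The singularity categories of the four blocks of $B$ are indecomposable additive categories.
Those of the blocks of $B_1$ have one indecomposable object, and those of the blocks of $B_2$ have two.
So $V$ permutes the former by some permutation $\sigma$ and the latter by some permutation $\rho$.
Any other block component $V'$ of $V$ sends the simple module to a perfect complex.
Then $k\otimes V'\otimes k$ is bounded, so $V'\in\cP$ and $\tr_{V'}=0$.

Consequently $\tr_V(y_i)=a_iy_{\sigma i}$ with $a_i\in k^\times$, and $\tr_V(x_j^2)$ lies in the block of $x_{\rho j}$.
Now \eqref{eq:conjugate} shows that $\tr_V(x_j^2)=b_jx_{\rho j}^2$ with $b_j\in k^\times$, and that
$$a_i\,c^\lambda_{\sigma i,\rho j}=b_j\,c^\mu_{ij}\qquad(i,j=1,2).$$
Comparing the ratios $c_{11}c_{22}/(c_{12}c_{21})$ of the two matrices, we conclude that $\mu=\lambda^{\pm1}$.
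\end{example}

\end{document}
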